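\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Diff}{\operatorname{Diff}^1}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\RR}{\mathbb R}
\newcommand{\fN}{\mathfrak N}
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{ques}{Question}

\begin{document}

\title[The threshold for self-replication]{Wild homoclinic classes:\\ the threshold for self-replication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a homoclinic class that generates sinks also generates copies of itself. For classes containing saddles of different indices, the relevant quantity is the dimension $k$ of the last bundle of the finest dominated splitting.

If $k\ge3$, the class is always viral, and generically it is accumulated by uncountably many aperiodic quasi-attractors. If $k=2$, this fails on every closed manifold of dimension at least three. We construct wild classes with a single dominated splitting such that every other non-trivial class lies in a periodic surface. If Smale's density conjecture holds on the sphere, as recently announced, the generic diffeomorphisms in these examples have infinitely many sinks and no aperiodic class.
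\end{abstract}

\maketitle

\section{Introduction}

A $C^1$-generic diffeomorphism is \emph{tame} if it has finitely many chain recurrence classes, and \emph{wild} otherwise. Two basic phenomena produce wild dynamics.

\smallskip
\noindent$\bullet$ \textbf{Generation of sinks.} A homoclinic class with too little domination and some volume contraction is generically a limit of sinks \cite{BDP}.

\smallskip
\noindent$\bullet$ \textbf{Self-replication.} After a perturbation, a class may give rise to a new class with the same robust properties. Iterating this process yields uncountably many aperiodic classes \cite{BD,B,BCDG}.

\smallskip
Bonatti \cite[Section 7]{B} put forward the second phenomenon as an organizing principle for wild dynamics. This leads to the following problem.

\begin{ques}\label{q}
Does a class that generates sinks necessarily replicate itself? Does a generic wild diffeomorphism necessarily have uncountably many chain recurrence classes?
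\end{ques}

Bonatti, Crovisier, D\'iaz and Gourmelon \cite[Theorem 7]{BCDG} proved self-replication for classes with saddles of different indices and \emph{no} dominated splitting. Bonatti and Shinohara \cite{BS1,BS2} obtained it for a family of partially hyperbolic classes in dimension three. In the opposite direction, Potrie \cite{Po} deformed an Anosov diffeomorphism of the torus $\mathbb T^3$ to obtain a wild class such that all other classes lie in periodic surfaces.

\subsection{The results in informal terms}\

\noindent\textbf{A)} \emph{How much domination is compatible with self-replication?} Any amount, as long as the last bundle has dimension at least three (Theorem~\ref{t.viral}).

\noindent\textbf{B)} \emph{Is this threshold sharp?} Yes, on every manifold of dimension at least three. A single dominated splitting can be enough to stop the replication (Theorem~\ref{t.walls}).

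\noindent\textbf{C)} \emph{Can generic wild dynamics be countable?} Yes, provided that hyperbolicity is $C^1$-dense on the sphere (Theorem~\ref{t.count}).

\smallskip
The answers A and B are unconditional; the answer C is not. Nothing here settles the conjecture that hyperbolicity and robust heterodimensional cycles are together dense \cite[Conjecture 2]{BCDG}.

\subsection{Definitions}
Let $M$ be a closed manifold of dimension $d\ge3$. All perturbations are in the $C^1$-topology. A \emph{class} is a chain recurrence class. For a hyperbolic periodic point $P$, we write $C(P,f)$ for its class and $H(P,f)$ for its homoclinic class. Its \emph{index} is its stable dimension, and $\chi_1(P)\le\dots\le\chi_d(P)$ are its Lyapunov exponents.

An invariant splitting $E\oplus F$ is \emph{$\ell$-dominated} if $\|Df^\ell u\|\le\frac12\|Df^\ell v\|$ for all unit vectors $u\in E$ and $v\in F$ based at the same point. It is \emph{dominated} if this holds for some $\ell$, and its \emph{index} is $\dim E$. Every class has a finest dominated splitting $E_1\oplus\dots\oplus E_m$, possibly with $m=1$. We call $E_m$ the \emph{last bundle} of the class.

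A \emph{trapping region} is an open set $U$ with $f(\overline U)\subset U$. A class that meets $\overline U$ is contained in $U$. A \emph{quasi-attractor} is a class that is an intersection of trapping regions. A class is \emph{aperiodic} if it contains no periodic point. Robust heterodimensional cycles and robust homoclinic tangencies refer to transitive hyperbolic sets, as in \cite{BCDG}.

Following \cite{B,BCDG}, a property of classes of saddles is \emph{viral} if it persists under perturbation and replicates. Replication means the following: if $C(P,f)$ has the property and $V$ is a neighborhood of it, then some arbitrarily small perturbation $g$ has a saddle $Q\in V$ whose class has the property and differs from $C(P_g,g)$.

\begin{defi}[Property $\fN_k$]
Let $2\le k\le d$. The class $C(P,f)$ has \emph{Property $\fN_k$} if, for every $g$ close to $f$, the class $C(P_g,g)$ satisfies:
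\begin{itemize}
\item[(N1)] its last bundle has dimension $k$;
\item[(N2)] it contains a saddle with $\chi_{d-k+1}+\dots+\chi_d<0$;
\item[(N3)] it contains two saddles of different indices.
\end{itemize}
\end{defi}

Generically such a class is accumulated by sinks, see Lemma~\ref{l.sinks}.

\subsection{Self-replication in the presence of domination}

\begin{theo}\label{t.viral}
Property $\fN_k$ is viral for every $3\le k\le d$.
\end{theo}

The case $k=d$ is the setting of \cite[Theorem 7]{BCDG}. For smaller $k$, nothing is assumed about the other bundles or about the geometry of the class. The proof needs less than (N3), and gives the following statement.

\begin{coro}\label{c.viral}
Let $f\in\Diff(M)$ be generic, and let $H$ be a homoclinic class whose last bundle has dimension $k\ge3$. Assume that $H$ contains a saddle with $\chi_{d-k+1}+\dots+\chi_d<0$ and a saddle with $\chi_{d-1}+\chi_d>0$. Then every neighborhood of $H$ contains uncountably many aperiodic quasi-attractors.
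\end{coro}

\subsection{Wild classes that do not replicate}

\begin{theo}\label{t.walls}
On every closed manifold $M$ of dimension $d\ge3$ there are a non-empty open set $\mathcal U\subset\Diff(M)$ and a saddle $S_g$, depending continuously on $g\in\mathcal U$, with the following properties. Write $H_g=C(S_g,g)$. For every $g\in\mathcal U$:
\begin{enumerate}
\item $H_g$ has Property $\fN_2$, and its only dominated splitting has index $d-2$;
\item apart from finitely many hyperbolic fixed points, every other class is contained in a periodic cycle of normally contracted $C^1$ annuli;
\item no other class contains saddles of different indices, or a transitive hyperbolic set with a robust homoclinic tangency.
\end{enumerate}
For generic $g\in\mathcal U$, every point of $H_g$ is a limit of sinks.
\end{theo}

Thus, on every manifold, \emph{Property $\fN_k$ is viral if and only if $k\ge3$}.

The closest earlier result is Potrie's example \cite{Po}, which relies on a semiconjugacy to an Anosov diffeomorphism. Our mechanism is local: it takes place in a solid torus inside a ball.

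\subsection{Countable wild dynamics}
Smale's density conjecture for the sphere reads:
\begin{itemize}
\item[(S)] \emph{Diffeomorphisms with a hyperbolic chain recurrent set are dense in $\Diff(S^2)$.}
\end{itemize}
A proof for all closed surfaces has been announced by Shinohara \cite{Sh}, who notes that it has not yet been fully verified. We therefore keep (S) as a hypothesis.

\begin{theo}\label{t.count}
Assume {\rm(S)}. For generic $g\in\mathcal U$, the class $H_g$ is a homoclinic class and every other class is an isolated hyperbolic homoclinic class. In particular, $g$ has a countable infinity of classes, none of them aperiodic.
\end{theo}

The idea of combining a description such as Theorem~\ref{t.walls}(2) with Smale's conjecture goes back to \cite{Po}. Under (S), the second part of Question~\ref{q} thus has a negative answer on every manifold of dimension at least three.

\subsection*{Organization of the paper}
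Section~\ref{s.tools} collects known perturbation results. Theorem~\ref{t.viral} and Corollary~\ref{c.viral} are proved in Section~\ref{s.viral}. Section~\ref{s.walls} introduces horseshoes with walls and describes their classes. Section~\ref{s.sphere} relates these classes to diffeomorphisms of the sphere. Theorems~\ref{t.walls} and~\ref{t.count} are proved in Section~\ref{s.examples}.

\section{Generic properties and perturbation results}\label{s.tools}

We use the following properties of generic diffeomorphisms.
\begin{itemize}
\item[(G1)] All periodic points are hyperbolic, and $C(P,f)=H(P,f)$ for each of them \cite{BC}.
\item[(G2)] The closure of the set of vectors $(\chi_1(Q),\dots,\chi_d(Q))$, where $Q$ runs over the periodic points of a homoclinic class $H$, is convex \cite[Corollary 2]{ABCDW}. If $H$ is non-trivial, each of these vectors is approximated by those of periodic orbits of $H$ that are arbitrarily dense in $H$ \cite[Lemma 4.1]{BCDG}.
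\end{itemize}

We also use Franks' lemma \cite{F} in its usual form. An $\varepsilon$-perturbation of the derivative along a periodic orbit is realized by an $O(\varepsilon)$-perturbation of $f$. This perturbation is supported in an arbitrarily small neighborhood of the orbit, and is linear in exponential charts near the orbit.

A periodic linear cocycle will be written as a \emph{word}, that is, as a finite sequence of matrices listed in the order in which they act.

\begin{lemm}[{\cite[Theorem 4.1]{BB}}]\label{l.bb}
Given $k$, $K$ and $\varepsilon>0$, there is $\ell$ with the following property. Consider a periodic cocycle in dimension $k$, bounded by $K$ together with its inverse, of period at least $\ell$, and with no $\ell$-dominated splitting. Then each of the following can be achieved by an $\varepsilon$-perturbation:
\begin{itemize}
\item[(a)] all the exponents are replaced by their mean;
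\item[(b)] the two largest exponents are replaced by their mean, and the others are unchanged.
\end{itemize}
\end{lemm}

An $\ell$-dominated splitting passes to Hausdorff limits. Hence Lemma~\ref{l.bb} applies to the last bundle of a non-trivial homoclinic class, along any periodic orbit of the class that is sufficiently dense in it.

\begin{lemm}\label{l.sinks}
Let $f$ be generic and let $H$ be a non-trivial homoclinic class. If some periodic orbit of $H$ contracts volume along the last bundle $F$, then every point of $H$ is a limit of sinks.
\end{lemm}

\begin{proof}
By (G2), there are such orbits that are arbitrarily dense in $H$. By domination, their exponents outside $F$ are negative. Lemma~\ref{l.bb}(a) and Franks' lemma turn them into sinks by arbitrarily small perturbations.

Having a sink that meets a given element of a countable basis of $M$ is an open condition. A generic $f$ lies on the boundary of none of these open sets of diffeomorphisms.
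\end{proof}

\begin{lemm}[{\cite[Proposition 5.2 and Remark 5.3]{BCDG}}]\label{l.complex}
Suppose that $H(P,f)$ is non-trivial and has no dominated splitting of index $j$, where $j$ is not the index of $P$. Then there is an arbitrarily small perturbation, supported in an arbitrarily small neighborhood of a periodic orbit of arbitrarily large period, with the following effect. That orbit is homoclinically related to $P$, and its $j$-th and $(j+1)$-th multipliers are non-real, with a common modulus different from that of the other multipliers.
\end{lemm}

\begin{lemm}[{\cite[Theorem 1 and Section 8.1]{BCDG}}]\label{l.cycle}
Let $P$ be a saddle of index $i\ge2$ with $\chi_i(P)+\chi_{i+1}(P)\ge0$. Suppose that $H(P,f)$ has no dominated splitting of index $i$, and none of index $i-1$. Then, after an arbitrarily small perturbation, $P$ belongs to a transitive hyperbolic set having a robust homoclinic tangency and a robust heterodimensional cycle with a set that contains a saddle of index $i-1$.
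\end{lemm}

\begin{lemm}[\cite{BDK}]\label{l.bdk}
Suppose that two saddles whose indices differ by one form a heterodimensional cycle, and that one of them has a non-trivial homoclinic class. Then, after an arbitrarily small perturbation, they belong to transitive hyperbolic sets forming a robust cycle.
\end{lemm}

\begin{lemm}[{\cite{Mo}, see \cite[Corollary 3.5]{B}}]\label{l.mo}
No surface diffeomorphism has a $C^1$-robust homoclinic tangency.
\end{lemm}

\section{Viral classes: proof of Theorem~\ref{t.viral}}\label{s.viral}

\begin{prop}[Replication in a trapping region]\label{p.rep}
Let $f$ satisfy {\rm(G1)} and {\rm(G2)}, and let $H=H(P,f)$ be as in Corollary~\ref{c.viral}. Let $V$ be a neighborhood of $H$. Then some arbitrarily small perturbation $g$ has a trapping region $U$ such that $\overline U\subset V$, $P_g\notin\overline U$, and $U$ contains a class with Property $\fN_k$.
\end{prop}

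As in \cite[Section 9]{BCDG}, we first create a sink and then build the new class inside its basin. To control the new class, we insert a prescribed nonlinear map along pieces of orbit on which the last bundle is multiplied by a homothety. Such homotheties appear in \cite{BDP}. The fragmentation into maps close to the identity is the device behind universal dynamics in \cite{BD}.

\begin{proof}
Write $T_HM=E\oplus F$, where $F$ is the last bundle and $E$ may be trivial. Shrink $V$ so that, for all $g$ close to $f$, this splitting extends as a dominated splitting to the compact $g$-invariant subsets of $V$.

Fix a small $\varepsilon>0$. The total perturbation will have size $O(\varepsilon)$. Let $\ell$ be given by Lemma~\ref{l.bb}. For a vector of exponents $\chi$, set
\[
J(\chi)=\chi_{d-k+1}+\dots+\chi_d,\qquad L(\chi)=\chi_{d-1}+\chi_d .
\]

\smallskip
\noindent\emph{Step I: a periodic orbit with $J<0<L$.}
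Let $v_1,v_2$ be the vectors of the two given saddles, so that $J(v_1)<0$ and $L(v_2)>0$. We claim that some vector of the segment $[v_1,v_2]$ satisfies $J<0<L$.

If $J(v_2)\le0$, take a vector close to $v_2$. Otherwise, let $v$ be the interior point of the segment with $J(v)=0$. The last $k$ entries of $v_1$ are not all equal, since their sum is negative and the largest is positive. All the vectors are ordered increasingly, so the last $k$ entries of $v$ are not all equal either. Since $k\ge3$, we get
\[
L(v)>\tfrac2kJ(v)=0 .
\]
Moving $v$ slightly towards $v_1$ proves the claim.

By (G2), there is a periodic point $q\in H$ with $J<0<L$, whose orbit is as dense in $H$ as we wish. We choose it so that Lemma~\ref{l.bb} applies to $F$ along this orbit, and along every periodic orbit of $H$ passing close enough to all of its points.

\smallskip
\noindent\emph{Step II: two blocks and a transition.}
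Let $w$ be the word of $Df|_F$ along the orbit of $q$, in orthonormal bases.

A real matrix whose eigenvalues have modulus one is a limit of matrices of finite order. Indeed, put it in block triangular form, group equal real eigenvalues in pairs, and perturb the diagonal blocks so that the eigenvalues become distinct roots of unity. So Lemma~\ref{l.bb}(a) gives a word $\alpha$ that is $2\varepsilon$-close to a power of $w$ and has product $c\,\mathrm{Id}$, with $c>0$.

Similarly, any invertible real matrix is a limit of matrices having a power that is diagonalizable with positive eigenvalues. So Lemma~\ref{l.bb}(b) gives a word $\beta$ that is $2\varepsilon$-close to a power of $w$ and whose product $A$ satisfies:
\begin{itemize}
\item the eigenvalues are positive, distinct, and different from $1$;
\item at least two of them are larger than $1$, and $\det A<1$.
\end{itemize}
Let $e_1,\dots,e_k$ be eigenvectors of $A$, in increasing order of the eigenvalues. Let $\RR^k=E^s\oplus E^u$ be the hyperbolic splitting of $A$, and put $s=\dim E^s$. Then $1\le s\le k-2$.

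Fix a transverse homoclinic orbit of $q$. By shadowing, there is a word $t$ such that, for every large $N$, some periodic orbit $O_N\subset H$ has its $F$-cocycle $\varepsilon$-close to $w^Nt$ (compare \cite[Lemma 1.9]{BDP}). Let $T$ be the product of $t$. For large $N$, the orbit $O_N$ contracts volume along $F$, and Lemma~\ref{l.bb} applies to it.

\smallskip
\noindent\emph{Step III: a model without domination.}
We use the coordinates $\xi_1,\dots,\xi_k$ of the basis $(e_j)$. For $1\le j\le k-1$, choose distinct non-zero points $p_j\in E^u$ and $z_j\in E^s$. Prescribe germs of a map $\Psi$ as follows, choosing the signs so that all germs have the orientation of $T$.
\begin{itemize}
\item Near $0$, the map $\Psi$ is $\operatorname{diag}(\pm1,1,\dots,1)$.
\item For $j\ne s$, it is affine near $p_j$ and sends $p_j$ to $z_j$. Its derivative exchanges the lines $\RR e_j$ and $\RR e_{j+1}$ and preserves the other coordinate lines.
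\item It sends $p_s$ to $z_s$. In coordinates centered at these points, it changes only $\xi_s$ and $\xi_{s+1}$, by
\[
(\xi_s,\xi_{s+1})\longmapsto\big(\xi_{s+1},\ \pm\xi_s+\xi_{s+1}^3\sin(1/\xi_{s+1})\big).
\]
\end{itemize}
By isotopy extension, these germs are realized by a $C^1$ diffeomorphism $\Psi=T\circ\Phi$, where $\Phi$ is isotopic to the identity with compact support. Write $\Phi=\Phi_m\circ\dots\circ\Phi_1$, with each $\Phi_r$ compactly supported and $\varepsilon$-close to the identity. With $m$ now fixed, take $n$ large and set
\[
G=\Psi\circ(c^mA^n).
\]
The origin is a saddle of $G$, with splitting $E^s\oplus E^u$ and $|\det DG(0)|<1$.

Let $z$ be a point of $E^s$ that is the image under $\Psi$ of a point of $E^u$ close to some $p_j$. Since $n$ is large, $G(z)\in E^s$ and $G^{-1}(z)\in E^u$ are close to $0$. Along the rest of the orbit of $z$, the map $G$ is linear and diagonal. Thus $z$ is a homoclinic point of the origin. In this way we obtain the following points.
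\begin{itemize}
\item For $j\ne s$, the point $z_j$ is a transverse homoclinic point. Suppose that the closure of its orbit had a dominated splitting of index $j$. The forward orbit forces the first bundle at $z_j$ to be $\langle e_1,\dots,e_j\rangle$. The backward orbit forces the second one to be $D\Psi(p_j)\langle e_{j+1},\dots,e_k\rangle$. Both spaces contain $e_j$, a contradiction.
\item The zeros of $\xi^3\sin(1/\xi)$ give transverse homoclinic points converging to $z_s$. At these points the angle between the stable and unstable manifolds tends to zero. This excludes a dominated splitting of index $s$.
\end{itemize}
Let $X$ be the closure of the union of these orbits. It is compact, and its only periodic point is the origin.

\smallskip
\noindent\emph{Step IV: realization inside a basin.}
Choose $N$ so that $\beta^n\alpha^m$ is a perturbation of $w^N$, and put $O=O_N$. The exponents of $O$ along $E$ are negative, by domination. By Lemma~\ref{l.bb}(a) and Franks' lemma, we make $O$ a sink. Let $U$ be a trapping neighborhood of $O$ with $\overline U\subset V$ and $P\notin\overline U$. It will remain a trapping region, because every later perturbation is either supported in $U$ or arbitrarily small.

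Apply Franks' lemma again, inside $U$. We obtain a map that is linear near $O$, acting by $Df|_E$ on $E$ and by the word $\beta^n\alpha^mt$ on $F$. After the $r$-th copy of $\alpha$, compose in the $F$-coordinate with
\[
\xi\longmapsto \eta c^{r-m}\,\Phi_r\big(\eta^{-1}c^{m-r}\xi\big),
\]
where $\eta>0$ is small. This map is conjugate to $\Phi_r$ by a homothety, so its derivative is $\varepsilon$-close to the identity.

Extend it in the $E$-direction using a cutoff function equal to $1$ near $0$, whose width is a large fixed multiple of $\eta$. For small $\eta$, these $m$ perturbations have size $O(\varepsilon)$ and disjoint supports inside the domain of linearity.

On the $F$-plane, the return map is now $\xi\mapsto\eta G(\xi/\eta)$ on a neighborhood of $\eta X$. Therefore $O$ is a saddle of index
\[
i=d-k+s\le d-2
\]
with $J<0$, and its homoclinic class has no dominated splitting of any index $j>d-k$.

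\smallskip
\noindent\emph{Step V: making the properties robust.}
Apply Lemma~\ref{l.complex} successively for each $j>d-k$ with $j\ne i$. Take the supports disjoint from the orbit of $\eta X$, and each perturbation small enough to preserve the saddles already obtained and their homoclinic relations. The absence of domination at these indices is now robust. The homoclinic class of $O$ still has no dominated splitting of index $i$.

If $\chi_i(O)+\chi_{i+1}(O)\le0$, apply Lemma~\ref{l.cycle} to the inverse map. This is possible because $d-i\ge2$ and there is no domination at the indices $i$ and $i+1$.

If $\chi_i(O)+\chi_{i+1}(O)>0$, then $J<0$ forces $s\ge2$. Hence there is no domination at the indices $i-1$ and $i$, and Lemma~\ref{l.cycle} applies directly.

In both cases the class of $O$ robustly contains saddles of two indices. It also robustly contains a homoclinic tangency of a hyperbolic set of index $i$, so it has no dominated splitting of that index. Since the class lies in $U\subset V$, its last bundle has dimension exactly $k$. It has Property $\fN_k$.
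\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.viral}]
Robustness is part of the definition. Given a class with Property $\fN_k$ and a neighborhood $V$ of it, pass to a nearby generic diffeomorphism. The class stays inside $V$, by upper semicontinuity, and is a homoclinic class by (G1). By (N3), it contains a saddle with at least two positive exponents. So Proposition~\ref{p.rep} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.viral}]
All saddles of all diffeomorphisms are covered by countably many local continuations $g\mapsto P_g$. Fix one of them, an integer $k$, and a finite union $V$ of elements of a countable basis of $M$. The conclusion of Proposition~\ref{p.rep} defines an open set of diffeomorphisms $g$. A generic $f$ lies on the boundary of none of these countably many open sets. For such $f$, the proposition therefore holds with $g=f$.

Thus any neighborhood of $H$ contains a trapping region $U$ that contains a class $C$ with Property $\fN_k$. Applying the same statement to $C$ gives such a region $U_0$, with closure in $U\setminus C$. Applying it to $C$ once more gives such a region $U_1$, with closure in $U\setminus\overline{U_0}$.

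By induction we obtain a binary tree of trapping regions. The intersection along each infinite branch contains a quasi-attractor, and different branches have disjoint intersections. By (G1) there are only countably many periodic orbits, so uncountably many of these quasi-attractors are aperiodic.
\end{proof}

\section{Horseshoes with walls}\label{s.walls}

\subsection{The model}\label{ss.model}
Let $D$ be the closed unit ball of $\RR^{d-2}$ and let $I=[-\frac1{10},\frac{11}{10}]$. Take a smooth convex body $\Delta\subset\RR\times\RR^{d-2}$ that coincides with $\RR\times D$ over a neighborhood of $I$. Let $\Delta_-$ and $\Delta_+$ be the closures of the left and right components of $\Delta\setminus(I\times D)$.

Put $b=2d$ and $a=4b$. Choose disjoint intervals $I_1<\dots<I_b$ in $\inte I$, and affine bijections $a_i\colon I_i\to I$ of slope $(-1)^{i+1}a$, such that
\[
a_1(0)=0,\qquad a_b(1)=0 .
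\]
Let $\widehat I_i$ be slightly larger, pairwise disjoint, closed intervals. The usual horseshoe with $b$ branches is an orientation-preserving embedding $h\colon\Delta\to\inte\Delta$ such that:
\begin{itemize}
\item $h(x,z)=(a_i(x),A_iz+c_i)$ on $\widehat I_i\times D$;
\item $h^{-1}(I\times D)=\bigcup_i I_i\times D$;
\item $h(\Delta_-\cup\Delta_+)\subset\inte\Delta_-$, and $h$ is a contraction of $\Delta_-$.
\end{itemize}
The invertible matrices $A_i$ can be prescribed up to an arbitrarily small common positive factor, provided that $\det A_i$ has sign $(-1)^{i+1}$.

We now add a circle factor $S^1=\RR/\mathbb Z$, with coordinate $y$. Set
\[
\mathcal T=\Delta\times S^1,\qquad \mathbb A=I\times S^1,\qquad B=\mathbb A\times D,\qquad R_i=\widehat I_i\times S^1\times D .
\]
Points of $B$ are written $(u,z)$, with $u=(x,y)$. We choose two further pieces of data.
\begin{itemize}
\item Orientation-preserving circle diffeomorphisms $\varphi_1,\dots,\varphi_b$. We require that $\varphi_1'<a$ and that $\varphi_1$ has exactly two fixed points: a hyperbolic sink at $0$ and a hyperbolic source at $\frac12$.
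\item Diffeomorphisms $\tau_i$ of $\inte(I_i)\times S^1$, isotopic to the identity with compact support, with $\tau_1=\tau_b=\mathrm{Id}$. They need not be close to the identity.
\end{itemize}
Interpolating between lifts of the $\varphi_i$, form a skew product over $h$. Its fiber map is $\varphi_i$ over $\widehat I_i\times D$ and $\varphi_1$ over $\Delta_-$. Precompose it with the maps $\tau_i\times\mathrm{Id}$. This gives an embedding $f\colon\mathcal T\to\inte\mathcal T$ with
\[
f(u,z)=(\psi_i(u),A_iz+c_i)\ \text{ on }R_i,\qquad \psi_i=(a_i\times\varphi_i)\circ\tau_i .
\]
The size $\lambda=\max_i\|A_i\|$ is chosen last, so that
\begin{equation}\label{e.lambda}
\lambda\le\tfrac18,\qquad \lambda\max_i\|D\psi_i^{-1}\|\le\tfrac18 .
\end{equation}

To extend $f$ to $M$, take a Morse function on $M$. Near a local minimum, modify it on the pattern of $(\xi_1^2+\xi_2^2-1)^2+\xi_3^2+\dots+\xi_d^2$. The time-one map $f_*$ of the descending gradient flow has an attracting circle. We identify a trapping tubular neighborhood of this circle with $\mathcal T$.

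The embeddings $f$ and $f_*|_{\mathcal T}$ are isotopic in $\inte\mathcal T$. Hence there is a diffeomorphism $\Theta$, supported in $\inte\mathcal T$, with $\Theta\circ f_*=f$ on $\mathcal T$. We keep the name $f$ for $\Theta\circ f_*$. Its chain recurrent set outside $\mathcal T$ consists of finitely many hyperbolic fixed points.

\subsection{Robust features}
From now on, $g$ belongs to a sufficiently small neighborhood $\mathcal V$ of $f$. Then
\begin{equation}\label{e.R}
g(\mathcal T)\subset\inte\mathcal T,\qquad \mathcal T\cap g^{-1}(B)\subset R_1\cup\dots\cup R_b .
\end{equation}
Let $\Lambda_g$ be the maximal invariant set in $B$. Each of its points has an itinerary in $\{1,\dots,b\}^{\mathbb Z}$. By \eqref{e.lambda}, the set $\Lambda_g$ has a dominated splitting $E^{ss}\oplus F$, where $E^{ss}$ is uniformly contracted and $\dim F=2$.

A class that lies in $\mathcal T$ but not in $B$ meets the trapping region $\inte\Delta_-\times S^1$. There $f$ is the product of a contraction and $\varphi_1$. Hence the classes of $g$ not contained in $\Lambda_g$ are finitely many hyperbolic fixed points.

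By a \emph{graph} we mean the graph of a $1$-Lipschitz map $\sigma\colon\mathbb A\to D$. The \emph{height} of $(u,z)$ above it is $|z-\sigma(u)|$.

\begin{lemm}\label{l.graph}
If $\Sigma$ is a graph, then so is $\Gamma_i(\Sigma)=g(\Sigma\cap R_i)\cap B$. If $p\in R_i$ and $g(p)\in B$, then the height of $g(p)$ above $\Gamma_i(\Sigma)$ is at most half the height of $p$ above $\Sigma$.
\end{lemm}

\begin{proof}
The $u$-component of $u\mapsto g(u,\sigma(u))$ is Lipschitz-close to $\psi_i$, uniformly in $\sigma$. It is therefore an embedding of $\widehat I_i\times S^1$ whose image contains a fixed neighborhood of $\mathbb A$. Its inverse is locally $2\|D\psi_i^{-1}\|$-Lipschitz. The $z$-component is $2\lambda$-Lipschitz. So \eqref{e.lambda} gives the first assertion, even over that neighborhood of $\mathbb A$.

Two points with the same $u$ and at distance $r$ have images whose $z$-components differ by at most $r/4$. If $\mathcal V$ is small, their $u$-components also differ by at most $r/4$. This gives the second assertion.
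\end{proof}

The maximal invariant set of $f$ in $R_1$ is a normally hyperbolic circle. It persists as a circle $\gamma_g$ \cite{HPS}. This circle consists of a saddle $S_g$ of index $d-1$, a saddle $P_g$ of index $d-2$, and two heteroclinic arcs.

Let $W_0$ be the set of points whose forward orbit stays in $R_1$, and put $W_1=R_b\cap g^{-1}(W_0)$. For $f$, these sets are $\{x=0\}$ and $\{x=1\}$. By the persistence of stable manifolds, for $g$ they are graphs of functions $x=x(y,z)$ on $S^1\times D$, $C^1$-close to $0$ and $1$ respectively.

We call $W_0$ and $W_1$ the \emph{walls}. They lie in $W^s(\gamma_g)$ and cut $\mathcal T$ into three components. Let $\mathcal T_0\subset B$ be the middle one.

\begin{lemm}\label{l.access}
The set $\Lambda_g$ is contained in $\overline{\mathcal T_0}$ and in $\overline{W^u(\gamma_g)}$.
\end{lemm}

\begin{proof}
A point of $\Lambda_g$ strictly to the left of $W_0$ lies in $R_1$, and its image is again strictly to the left of $W_0$. Its forward orbit thus stays in $R_1$, contradicting the definition of $W_0$. A point of $\Lambda_g$ strictly to the right of $W_1$ would be mapped strictly to the left of $W_0$. This proves the first inclusion.

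By Lemma~\ref{l.graph}, the map $\Gamma_1$ has a fixed graph $\Sigma$. The backward orbits of its points stay in $R_1$, so $\Sigma\subset W^u(\gamma_g)$. Let $p\in\Lambda_g$ have itinerary $\omega$. The graph $\Gamma_{\omega_{-1}}\circ\dots\circ\Gamma_{\omega_{-n}}(\Sigma)$ lies in $W^u(\gamma_g)$, and the height of $p$ above it is at most $2^{1-n}$. This proves the second inclusion.
\end{proof}

\subsection{Periodic itineraries}
Let $\omega$ be a periodic sequence of minimal period $n$. Let $\Lambda_\omega(g)$ be the set of points of $\Lambda_g$ whose itinerary is a shift of $\omega$.

By Lemma~\ref{l.graph}, there are unique graphs $\Sigma_j$, $j\in\mathbb Z/n\mathbb Z$, such that $\Gamma_{\omega_j}(\Sigma_j)=\Sigma_{j+1}$. Their union contains $\Lambda_\omega(g)$. They are pairwise disjoint, because their points have different backward itineraries. They are normally contracted and satisfy $g^{-1}(\Sigma_{j+1})\subset\Sigma_j$. Hence they are $C^1$ annuli, tangent to $F$ along $\Lambda_\omega(g)$ \cite{HPS}.

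\begin{prop}\label{p.wall}
Assume that $\gamma_g$ is contained in the class $H_g=C(S_g,g)$. Let $C\subset\Lambda_g$ be another class. Then $C$ lies in a trapping region whose closure misses $H_g$, and $C\subset\Lambda_\omega(g)$ for some periodic $\omega$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.access}, there are arbitrarily fine pseudo-orbits from $H_g$ to $C$. So, for some $\delta>0$, no $\delta$-pseudo-orbit goes from $C$ to $S_g$. The set $V$ of endpoints of $\delta$-pseudo-orbits starting in $C$ is a trapping region containing $C$. Its closure misses $H_g$. Being closed and forward invariant, $\overline V$ also misses $W^s(\gamma_g)$, and in particular the walls. Thus $C\subset V\cap\mathcal T_0$.

The components of $V\cap\mathcal T_0$ are open in $\mathcal T$, so only finitely many of them meet $C$. Let $U$ be one of these. The set $g(U)$ is connected, lies in $V\cap\mathcal T$, and meets $C$. It does not meet the walls, so it lies in $\mathcal T_0$. Hence it lies in a single component meeting $C$. By \eqref{e.R} and connectedness, $U$ lies in a single $R_i$.

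We have obtained a self-map of the finite set of components meeting $C$. It is onto because $g(C)=C$, so it is a permutation. The points of $C$ therefore have finitely many itineraries, all periodic. Since $g|_C$ is chain transitive, these itineraries are shifts of one another.
\end{proof}

\section{Reduction to the sphere}\label{s.sphere}

Fix $g\in\mathcal V$ and a periodic sequence $\omega$ of minimal period $n$. Identify $\Sigma_0$ with $\mathbb A$, and $\mathbb A$ with an equatorial band of $S^2$. The map $g^{-n}$ embeds this annulus into itself. By the Schoenflies theorem and isotopy extension, it extends to a $C^1$ diffeomorphism of $S^2$. Denote the inverse of this extension by $\rho$.

\begin{lemm}\label{l.real}
For every $\rho'$ close to $\rho$ there is $g'$ close to $g$ such that $\Lambda_\omega(g')\subset\bigcup_j\Sigma_j$ and $(g')^n=\rho'$ on a neighborhood of $\Lambda_\omega(g')\cap\Sigma_0$ in $\Sigma_0$. Moreover, $g'\to g$ as $\rho'\to\rho$.
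\end{lemm}

\begin{proof}
Cut off $\rho'\circ\rho^{-1}$ to obtain a diffeomorphism $\theta$ of $\mathbb A$ close to the identity. We take $\theta$ equal to $\rho'\circ\rho^{-1}$ for $x\in[-\frac1{20},\frac{21}{20}]$, and equal to the identity near $\partial\mathbb A$.

Let $\Sigma_0$ be the graph of $\sigma$, and use the coordinates $(u,\zeta)$ with $\zeta=z-\sigma(u)$. Define
\[
\Theta'(u,\zeta)=\big(u+\kappa(\zeta)(\theta(u)-u),\ \zeta\big).
\]
Here $\kappa$ is a bump function equal to $1$ near $0$. It is fixed in advance, with support so small that $\Theta'$ is supported in $B$ and away from the other $\Sigma_j$.

The map $g'=\Theta'\circ g$ has the same graphs $\Sigma_j$, and its return map on $\Sigma_0$ is $\theta\circ\rho$. By Lemma~\ref{l.access}, the $x$-coordinates of the points of $\Lambda_{g'}$ are close to $[0,1]$. Hence $\theta\circ\rho=\rho'$ near $\Lambda_\omega(g')\cap\Sigma_0$.
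\end{proof}

\begin{prop}\label{p.sat}
Let $\mathcal U\subset\mathcal V$ be an open set on which $\gamma_g\subset H_g$. For $g\in\mathcal U$, no class $C\ne H_g$ contains saddles of different indices, or a transitive hyperbolic set with a robust homoclinic tangency.
\end{prop}

\begin{proof}
We may assume that $C$ is not a periodic orbit. By Proposition~\ref{p.wall}, it lies in some $\Lambda_\omega(g)$. The set $C\cap\Sigma_0$ is chain transitive for $\rho$, so it contains no sink or source of $\rho$. Hence every transitive hyperbolic subset of $C$ has index $d-1$. This proves the first assertion.

Suppose that such a subset $K$ has a robust tangency. Take $\rho'$ close to $\rho$, and $g'$ as in Lemma~\ref{l.real}. The trapping region of Proposition~\ref{p.wall} persists, so the class of $K_{g'}$ is not $H_{g'}$. Since $K_{g'}\subset\Lambda_\omega(g')$, the same proposition places this whole class in $\Lambda_\omega(g')$. In particular, the orbit of tangency lies in $\Lambda_\omega(g')$.

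Along this orbit, the unstable line lies in $F=T\Sigma_j$. The tangency says that this line is also contracted in the future. So the continuation of $K\cap\Sigma_0$ has a homoclinic tangency for $\rho'$. As $\rho'$ was arbitrary, this contradicts Lemma~\ref{l.mo}.
\end{proof}

\begin{prop}\label{p.smale}
Assume {\rm(S)}. For generic $g\in\mathcal V$ and every periodic $\omega$, the chain recurrent set $K_\omega(g)$ of the restriction of $g$ to $\Lambda_\omega(g)$ is hyperbolic.
\end{prop}

\begin{proof}
There are countably many periodic sequences, so we may fix $\omega$. The set $\Lambda_\omega(g)$ varies upper semicontinuously with $g$, and hence so does $K_\omega(g)$. Thus the hyperbolicity of $K_\omega(g)$ is an open condition.

For density, use (S) to choose $\rho'$ close to $\rho$ with a hyperbolic chain recurrent set, and take $g'$ from Lemma~\ref{l.real}. The points of $K_\omega(g')\cap\Sigma_0$ are chain recurrent for $\rho'$. So $K_\omega(g')$ is hyperbolic along $F$, and $E^{ss}$ is uniformly contracted.
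\end{proof}

\section{Examples: proofs of Theorems~\ref{t.walls} and~\ref{t.count}}\label{s.examples}

\subsection{Choice of the branches}
We now specify the data of Section~\ref{ss.model}. Unless stated otherwise, $\varphi_i=\varphi_1$ and $\tau_i=\mathrm{Id}$.

\smallskip
\noindent\emph{Area contraction.} Choose $\varphi_1'(0)<1/a$. Then $\chi_{d-1}(S_f)+\chi_d(S_f)<0$.

\smallskip
\noindent\emph{A cycle.} Let $\varphi_2(y)=y+\frac12$. The manifold $W^u(S_f)$ contains a segment $I\times\{0\}\times\{z\}$. Its point with $a_2(x)=0$ is mapped into
\[
\{0\}\times\{\tfrac12\}\times D\subset W^s(P_f).
\]
Together with the arcs of $\gamma_f$, this gives a heterodimensional cycle between $S_f$ and $P_f$. The point $x=1$ of the same segment is a transverse homoclinic point of $S_f$.

\smallskip
\noindent\emph{No domination inside $F$.} Let $\varphi_3(y)=ay$ near $y=0$. Let $x_3$ be the fixed point of $a_3$, and put $u_3=(x_3,0)$. Then $a_3\times\varphi_3$ is a homothety of ratio $a$ on a disc of some small radius $r$ around $u_3$.

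Let $\tau_3$ rotate each circle centered at $u_3$, by the angle $\pi/2$ near the center and by the angle $0$ for radii at least $r/2$. Then $f$ has a fixed point $Q$ over $u_3$ whose two largest multipliers are $\pm a\sqrt{-1}$.

The map $\psi_3$ multiplies radii at most $r$ by $a$, so the unstable set of $u_3$ contains the disc of radius $ar$. Outside the disc of radius $r/2$, the map $\psi_3$ acts on the line $y=0$ by $a_3$. Hence the unstable set of $u_3$ contains $I\times\{0\}$. Thus $W^u(Q)$ crosses the wall $W_0$ transversally.

\smallskip
\noindent\emph{No domination inside $E^{ss}$.} For $1\le j\le d-3$, choose $A_{2j+3}$ so that its $j$-th and $(j+1)$-th eigenvalues, in increasing modulus, are non-real and conjugate. We take their modulus different from that of the other eigenvalues. Let $Q_j$ be the fixed point of $f$ in $R_{2j+3}$ with $y=0$. Its unstable manifold contains a segment over $I\times\{0\}$, which crosses $W_0$ transversally.

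\subsection{Proof of Theorem~\ref{t.walls}}
Shrink $\mathcal V$ so that these transverse intersections and these conditions on the multipliers persist. By Lemma~\ref{l.bdk}, there is a non-empty open set $\mathcal U\subset\mathcal V$ on which $S_g$ and $P_g$ lie in the same class. For $g\in\mathcal U$ we then have $\gamma_g\subset H_g$.

The continuations of $Q$ and of the $Q_j$ lie in $\overline{W^u(\gamma_g)}$, by Lemma~\ref{l.access}, and their unstable manifolds meet $W^s(\gamma_g)$. So they belong to $H_g$. Their non-real multipliers exclude dominated splittings of every index other than $d-2$.

Hence the finest dominated splitting of $H_g$ is $E^{ss}\oplus F$, which gives (N1). The saddle $S_g$ gives (N2), and the pair $S_g,P_g$ gives (N3). This proves (1).

Item (2) follows from Proposition~\ref{p.wall}, and item (3) is Proposition~\ref{p.sat}. The last assertion follows from (G1) and Lemma~\ref{l.sinks}. \qed

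\subsection{Proof of Theorem~\ref{t.count}}
Let $g\in\mathcal U$ be generic. By (G1), $H_g$ is a homoclinic class. By Proposition~\ref{p.wall}, any other class is either a hyperbolic fixed point or a chain transitive subset of some $\Lambda_\omega(g)$. In the second case it lies in $K_\omega(g)$, and is hyperbolic by Proposition~\ref{p.smale}.

By the shadowing lemma, a hyperbolic class is an isolated homoclinic class. Thus every class contains a periodic orbit, and there are countably many classes. There are infinitely many, since $g$ has infinitely many sinks. \qed

\subsection{A tame variant}

\begin{rema}
Without the area contraction, the same construction gives tame dynamics. Keep all the other choices, but take $\varphi_i'>1/a$ for every $i$. The map $\tau_3$ preserves area, so every $\psi_i$ expands area. For $g$ close to $f$, the same holds for the maps induced on the annuli $\Sigma_j$, with area measured in the coordinate $u$.

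Suppose that $\Lambda_g$ contained a class other than $H_g$. For a suitable component $U$ in the proof of Proposition~\ref{p.wall}, the set $U\cap\Sigma_0$ would be non-empty, open in $\Sigma_0$, and mapped into itself by an iterate of $g$. This contradicts the expansion of area.

Hence $\Lambda_g=H_g$ for every $g\in\mathcal U$. This class is robustly isolated, although it satisfies {\rm(N1)} with $k=2$ and {\rm(N3)}.
\end{rema}

\end{document}
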